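\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ab}[1]{{\mathbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\pB}{\mathsf{B}}
\newcommand{\pC}{\mathsf{C}}
\newcommand{\pD}{\mathsf{D}}
\newcommand{\pM}{\mathsf{M}}
\newcommand{\pN}{\mathsf{N}}
\newcommand{\pP}{\mathsf{P}}
\newcommand{\pQ}{\mathsf{Q}}
\newcommand{\pX}{\mathsf{X}}
\newcommand{\num}[1]{\langle #1 \rangle}

\title[Free spectra of finite algebras]{Undecidability and growth rates
  of free spectra of finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{08B20 (08A40, 08B05, 03D35)}
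\keywords{free spectrum, finite algebra, undecidability, Mal'cev condition}

\begin{document}

\begin{abstract}
  A finite algebra of finite type has small free spectrum if it has at most
  $2^{p(n)}$ term functions of arity $n$ for some polynomial $p$. In congruence
  modular varieties, this property is decidable, the degree of $p$ has an
  explicit bound, and every other free spectrum is doubly exponential.
  We prove that in general the property is undecidable and the degree
  has no computable bound. We also realize a scale of prescribed growth rates
  between the two extremes. As a consequence, each of the three results on
  modular varieties holds under an idempotent strong Mal'cev condition if and
  only if this condition fails in semilattices.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The \emph{free spectrum} of a finite algebra $\ab{A}$ is the function
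$f_{\ab{A}}$ whose value at $n$ is the number of $n$-ary term functions of
$\ab{A}$. Equivalently, $f_{\ab{A}}(n)$ is the largest size of an $n$-generated
algebra in the variety generated by $\ab{A}$. We call it \emph{small} if
$\log_2 f_{\ab{A}}(n)$ is bounded by a polynomial, and \emph{doubly exponential}
if there is $c>0$ with $\log_2 f_{\ab{A}}(n) \ge 2^{cn}$ for all large $n$.
All algebras in this paper have finitely many fundamental operations.

By results of Higman \cite{Hi} and Neumann \cite{Ne}, the free spectrum of a
finite group is small if the group is nilpotent, and doubly exponential
otherwise. Berman and Blok \cite{BB} and Kearnes \cite{Ke1} extended this
alternative to congruence modular varieties, and Aichinger \cite{Ai}
bounded the degree of the polynomial.

\begin{thm}[\cite{BB,Ke1,Ai}] \label{thm:known}
  Let $\ab{A}$ be a finite algebra in a congruence modular variety, with
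  $|A|>1$ and with operations of arity at most $m \in \N$. If $\ab{A}$ is a
  direct product of nilpotent algebras of prime power order, then
  $\log_2 f_{\ab{A}}$ is a polynomial of degree at most
  $(m(|A|-1))^{\log_2|A|-1}$. Otherwise, $f_{\ab{A}}$ is doubly exponential.
\end{thm}

This theorem contains three statements that make sense for all finite algebras:
smallness can be decided from the operation tables, the degree has a computable
bound, and there is a gap above the small free spectra. Outside modular
varieties, small free spectrum no longer implies nilpotency, as semilattices and
the six element Perkins monoid (see \cite{KS}) show. Still, several parts of the
range of free spectra are well understood. Further gap theorems
are proved in \cite[Chapter~12]{HM} and \cite{Be}, the algebras for which
$f_{\ab{A}}$ itself is polynomially bounded are characterized in \cite{KK}, and
the groups and rings of maximal growth are described in \cite{Ol}.
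One may therefore hope for an effective description of all finite algebras with
small free spectrum. Our main theorem shows that there is none.

\begin{thm} \label{thm:undec}
  There is an algorithm that constructs, from a register machine $\mathcal{T}$,
  a finite algebra $\ab{A}$ with a semilattice operation such that the following
  holds for the run of $\mathcal{T}$ that starts with empty registers.
  \begin{enumerate}
  \item If $\mathcal{T}$ halts after $T$ steps, then $\ab{A}$ has small free
    spectrum, and $\log_2 f_{\ab{A}}(n) = \Omega(n^T)$.
  \item If $\mathcal{T}$ does not halt, then
    $\log_2 f_{\ab{A}}(3n+3) \ge 2^n$ for all $n \in \N$.
  \end{enumerate}
  Moreover, the set of finite algebras with small free spectrum is
  $\Sigma^0_2$-complete.
\end{thm}

Thus no algorithm distinguishes small from doubly exponential free spectra,
even if it is promised that one of the two cases occurs.

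The same construction allows us to prescribe the growth of $\log_2 f_{\ab{A}}(n)$
up to the substitution of a power of $n$ for $n$. Here and below, \emph{linear
space} refers to deterministic Turing machines with numbers given in binary.

\begin{thm} \label{thm:growth}
  Let $\rho : \N \to \N$ be a nondecreasing function whose graph is decidable in
  linear space, and let
  \[
     d(n) := \max \{ h \in \N \mid h^{\rho(h)} \le n \}.
  \]
  Then there are a finite algebra $\ab{A}$ with a semilattice operation and
  $c \in \N$ such that for all large $n$,
  \[
     \log_2 f_{\ab{A}}(n) \le n^{c\, d(n)}
     \quad \text{and} \quad
     \log_2 f_{\ab{A}}(n^c) \ge n^{d(n)}.
  \]
\end{thm}

The following theorem lists some specific rates. Its last item says that there is
no computable gap above the small free spectra.

\begin{thm} \label{thm:rates}
  Each of the following conditions is satisfied by some finite algebra $\ab{A}$
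  with a semilattice operation.
  \begin{enumerate}
  \item \label{it:r1} $\log_2 f_{\ab{A}}(n) = 2^{n^{1/r + o(1)}}$, where
    $r \in \N$ is given.
  \item \label{it:r2} $\log_2 f_{\ab{A}}(n) = n^{\Theta((\log n)^{\gamma})}$,
    where $\gamma$ is a given positive rational number.
  \item \label{it:r3} $f_{\ab{A}}$ is not small, but
    $\log_2 f_{\ab{A}}(n) \le n^{g(n)}$ for all large $n$, where $g : \N \to \N$
    is a given computable, nondecreasing and unbounded function.
  \end{enumerate}
\end{thm}

The semilattice operation lets us determine how far the conclusions of
Theorem~\ref{thm:known} extend. An \emph{idempotent strong Mal'cev condition} is
a finite set $\Sigma$ of identities which imply that all their operation symbols
are idempotent. An algebra satisfies $\Sigma$ if these symbols can be interpreted
by term functions in such a way that the identities hold.

\begin{cor} \label{cor:malcev}
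  Let $\Sigma$ be an idempotent strong Mal'cev condition, and let $\mathcal{K}$ be
  the class of finite algebras satisfying $\Sigma$. Then the following are
  equivalent:
  \begin{enumerate}
  \item \label{it:m1} The two element semilattice does not satisfy $\Sigma$.
  \item \label{it:m2} Having small free spectrum is decidable for algebras in
    $\mathcal{K}$.
  \item \label{it:m3} There is a computable function $b$ such that
    $\log_2 f_{\ab{A}}(n) = O(n^{b(|A|,m)})$ for every $\ab{A} \in \mathcal{K}$
    with small free spectrum and operations of arity at most $m$.
  \item \label{it:m4} The free spectrum of every algebra in $\mathcal{K}$ is small
    or doubly exponential.
  \end{enumerate}
\end{cor}

That \eqref{it:m1} implies the other items follows from \cite{HM} and
Theorem~\ref{thm:known}; our contribution is the converse. We prove all these
results in Section~\ref{sec:proofs}.

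The method of simulating a machine in the subpowers of a finite algebra with a
flat semilattice operation is due to McKenzie \cite{Mc}. Register machines were
used for other problems on finite algebras by Mar\'oti \cite{Ma} and Moore
\cite{Mo}. The rule systems below are Datalog programs over Boolean rings, and our
question is reminiscent of the boundedness problem for Datalog, which is
undecidable by \cite{GMSV}. Combining the characteristics $2$ and $3$ in order to
obtain many term functions is familiar from the nilpotent examples in
\cite{VL,AM}.

The difficulty specific to free spectra is that an upper bound has to hold for
\emph{all} finitely generated subpowers. Their generators may encode false
configurations and may satisfy arbitrary relations, so the simulation will in
general be incorrect. We proceed as follows. The algebra produces Boolean vectors
one after another, and it admits a new vector $x$ only after a computation that
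depends on $x$. If $(-1)^x$ is a polynomial of low degree in the generators, then
admitting $x$ does no harm, whatever the computation did. For the first $x$ of
high degree, linear duality provides a signed measure $\mu$ for which
incrementing a counter halves its measure. Hence this one computation is correct,
and that suffices for the upper bound.

\section{Preliminaries on register machines and set systems} \label{sec:prel}

We write $\N = \{1,2,\ldots\}$, $\N_0 = \N \cup \{0\}$, and
$\binom{L}{\le k} = \sum_{j=0}^k \binom{L}{j}$. For $1 \le k \le L$, we have
\begin{equation} \label{eq:binom}
  (L/k)^k \le \binom{L}{k} \le \binom{L}{\le k} \le (eL/k)^k .
\end{equation}
A family $\mathcal{D}$ of subsets of a finite set $X$ \emph{shatters}
$Z \subseteq X$ if every subset of $Z$ has the form $D \cap Z$ with
$D \in \mathcal{D}$.

\begin{lem}[\cite{Sa,Sh}] \label{lem:sauer}
  If $\mathcal{D}$ shatters no set with more than $k$ elements, then
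  $|\mathcal{D}| \le \binom{|X|}{\le k} \le (|X|+1)^k$.
\end{lem}

A \emph{register machine} \cite{Mi} has finitely many registers with values in
$\N_0$ and finitely many states, among them an initial state $q_0$ and a final
state $q_* \neq q_0$. Each state other than $q_*$ carries one instruction, which
has one of the following forms:
\begin{itemize}
\item $\mathrm{inc}(j,q')$: increase register $j$ by one and go to $q'$;
\item $\mathrm{dec}(j,q',q'')$: if register $j$ is zero, go to $q'$; otherwise
  decrease it by one and go to $q''$.
\end{itemize}
The machine halts when it reaches $q_*$. It is undecidable whether a given machine
halts when started with empty registers. Since registers grow by at most one per
step, the first $t$ steps of such a run of a fixed machine can be simulated in
space $O(\log (t+1))$.

Let $E \subseteq \N \times \N_0 \times \N_0$. We say that a register machine
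\emph{recognizes $E$ in place} if for all
$(h,\alpha,\beta) \in \N \times \N_0 \times \N_0$, the run starting with the
registers $(h,\alpha,\beta,0,\ldots,0)$ halts if and only if
$(h,\alpha,\beta) \in E$, and no register exceeds $\max(h,\alpha,\beta)$ during
this run. We use the following form of a standard simulation.

\begin{lem}[cf.\ \cite{FMR}] \label{lem:inplace}
  If $E$ is decidable in linear space, then some register machine recognizes $E$
  in place. It can be computed from a Turing machine for $E$ and its space bound.
\end{lem}
\emph{Proof:}
Let $M := \max(h,\alpha,\beta) \ge 1$. The Turing machine uses $O(\log(M+1))$
cells. Storing the parts of the tape on either side of the head as numbers, we
obtain a register machine whose registers stay below $(M+1)^c$ for a constant $c$;
we let it loop if the input is rejected. Now we replace each register by its $c$
digits in base $M+1$. Along with each digit $t$ we store $M-t$, so that carries
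are detected by zero tests. The number $M$ can be found and copied without any
register exceeding $M$. \qed

\section{Algebras from rule systems} \label{sec:rules}

In this section we reduce the estimation of certain free spectra to the
estimation of a dimension.

\begin{de}
  A \emph{rule system} $\Pi$ consists of finitely many predicate symbols of
  positive arity and finitely many \emph{rules}
  \[
     \pX_1(\bar t_1), \ldots, \pX_j(\bar t_j) \;\Rightarrow\; \pX_0(\bar t_0)
     \qquad (j \ge 1).
  \]
  Here the $\pX_i$ are predicate symbols, and the $\bar t_i$ are tuples of
  polynomials over $\F_2$ of the appropriate lengths. We require that each variable
  of a rule occurs by itself as an entry of one of its premises.
\end{de}

Let $S$ be a finite nonempty set. A \emph{fact} over $S$ is an expression
$\pX(v_1,\ldots,v_i)$, where $\pX$ is an $i$-ary predicate symbol and the
\emph{entries} $v_1, \ldots, v_i$ lie in the Boolean ring $\F_2^S$. Rules are
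applied by substituting elements of $\F_2^S$ for their variables. A
\emph{derivation} from a set $\Gamma$ of facts is a finite sequence of facts, each
of which lies in $\Gamma$ or follows from earlier ones by a rule. Its members
are \emph{derivable} from $\Gamma$. We stress that $\Gamma$ may contain arbitrary
facts, with any predicate symbols.

For $v \in \F_2^S$, let $\hat v \in \Z^S$ be the corresponding vector with values
$0$ and $1$. We also read $\hat v$ as an element of $\F_3^S$ or of $\Q^S$. Let
$U(\Gamma)$ be the subspace of $\F_3^S$ spanned by all $\hat v$ such that $v$ is an
entry of a fact derivable from $\Gamma$, and let
\[
   \rk_{\Pi}(n) := \sup \dim_{\F_3} U(\Gamma),
\]
where the supremum is taken over all $S$ and all $\Gamma$ with $|\Gamma| \le n$.

We now define the algebra $\ab{A}(\Pi)$. For each $i$-ary predicate symbol $\pX$,
let $A_{\pX} := \{\pX\} \times \F_2^i$. The universe $A$ is the disjoint union of
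the sets $A_{\pX}$, the set $\F_3$, and one further element $\bot$. The operations
are the following; each takes the value $\bot$ wherever no value is specified.
\begin{itemize}
\item A binary operation $\wedge$ with $a \wedge a = a$ for all $a \in A$.
\item The addition of $\F_3$.
\item For each $\pX$ and each of its places $j$, the unary operation that maps
  $(\pX, \bar a) \in A_{\pX}$ to $\hat a_j \in \F_3$.
\item For each rule as displayed above, the $j$-ary operation that, for every
  assignment $\xi$ of elements of $\F_2$ to its variables, maps
  $\big((\pX_1,\bar t_1(\xi)), \ldots, (\pX_j,\bar t_j(\xi))\big)$ to
  $(\pX_0,\bar t_0(\xi))$.
\end{itemize}
The last operations are well defined because the premises determine $\xi$. The
operation $\wedge$ is a semilattice operation, and every operation has the value
$\bot$ if one of its arguments is $\bot$. We identify the facts over $S$ that
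have the symbol $\pX$ with the functions from $S$ to $A_{\pX}$. A rule then applies
to given facts if and only if its operation, applied to them in $\ab{A}(\Pi)^S$,
nowhere yields $\bot$, and in this case the result is the conclusion of the rule.

\begin{thm} \label{thm:transfer}
  Let $\Pi$ be a rule system, and let $\ab{A} := \ab{A}(\Pi)$. Then there is
  $c \in \N$ such that for all $n \ge 2$,
  \[
     \rk_{\Pi}(n) \le \log_2 f_{\ab{A}}(n) \le (n + \rk_{\Pi}(n))^c .
  \]
\end{thm}
\emph{Proof:}
If $1 \le |\Gamma| \le n$, then the subalgebra of $\ab{A}^S$ generated by $\Gamma$
contains all derivable facts, and hence all of $U(\Gamma)$. It has at most
$f_{\ab{A}}(n)$ elements. This proves the first inequality, and in particular that
$\rk_{\Pi}(n)$ is finite.

For the second inequality, let $\kappa \ge 2$ bound the arities of all predicate
symbols and all operations, let $p$ be the number of predicate symbols, and let
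$w := \rk_{\Pi}(n) + |A|\,n$. The \emph{domain} of an $n$-ary term is the set of
points of $A^n$ at which its value is not $\bot$.

Let $Z$ be a nonempty subset of $A^n$, let $\pi_1,\ldots,\pi_n : Z \to A$ be the
projections, and let $\Gamma$ be the set of those $\pi_i$ that are facts over $Z$.
Let $W$ be the subspace of $\F_3^Z$ spanned by $U(\Gamma)$ and all functions
$\varphi \circ \pi_i$ with $\varphi : A \to \F_3$. Then $W$ contains the constants,
and $\dim W \le w$. We claim:
\begin{itemize}
\item[$(*)$] If the domain of $t$ contains $Z$, then $t|_Z$ is a projection, a fact
  derivable from $\Gamma$, or an element of $W$.
\end{itemize}
We use induction on $t$. The domains of all subterms of $t$ contain $Z$. If
$t = t_1 \wedge t_2$, then $t|_Z = t_1|_Z$. If the outermost operation of $t$ is any
other one, then each of its arguments maps $Z$ into one set $A_{\pX}$ or into
$\F_3$. By the induction hypothesis, such an argument is a derivable fact in the
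first case and lies in $W$ in the second. Now $(*)$ follows from the definition of
the operations.

A derivable fact is determined by its symbol and at most $\kappa$ elements of $W$.
Hence by $(*)$, at most $n + p\,3^{\kappa w} + 3^w$ term functions have any given
domain.

It remains to count the domains. We first note that for $t$ as in $(*)$ and
$b \in A$, the characteristic function of $\{z \in Z \mid t(z) = b\}$ is a product
of at most $\kappa$ elements of $W$. For a projection, it lies in $W$. For a fact,
it is zero or a product of functions $\hat v$ and $1 - \hat v$, one for each entry
$v$. For $u \in W$, it is zero or $(1-u+b)(1+u-b)$.

Suppose that the family of all domains shatters $Z$, and let $z \in Z$. We choose a
shortest term $t$ whose domain meets $Z$ in $Z \setminus \{z\}$. If $t$ is a
variable, then the characteristic function of $\{z\}$ lies in $W$. Otherwise
$t = o(t_1,\ldots,t_j)$ for a fundamental operation $o$. The domain of each $t_i$
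contains $Z \setminus \{z\}$, and it contains $z$ by the minimality of $t$. The set
$\{z\}$ is the disjoint union of the sets
\[
   \{ z' \in Z \mid t_1(z') = b_1, \ldots, t_j(z') = b_j \}
   \quad \text{with } o(b_1,\ldots,b_j) = \bot .
\]
So in both cases, its characteristic function is a sum of products of $\kappa^2$
elements of $W$. Therefore these products span $\F_3^Z$, and
$|Z| \le w^{\kappa^2}$. By Lemma~\ref{lem:sauer},
\[
   f_{\ab{A}}(n) \le (|A|^n+1)^{w^{\kappa^2}} \cdot (n + p\,3^{\kappa w} + 3^w),
\]
which implies the second inequality. \qed

\section{A rule system for a register machine} \label{sec:system}

In this section and the next, we fix a set $E \subseteq \N \times \N_0 \times \N_0$
and a machine $\mathcal{M}$ with $l \ge 3$ registers that recognizes $E$ in place.
We define a rule system $\Pi$ with the unary symbols $\pB$ and $\pC$, the symbols
$\pN$, $\pP$, $\pM$, $\pD$ of arities $2$, $3$, $4$, $6$, and an $(l+1)$-ary symbol
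$\pQ_q$ for each state $q$.

No rule has $\pB$ in its conclusion. We call $b$ a \emph{block} if
$\pB(b) \in \Gamma$, and we call $v$ \emph{certified} if $\pC(v)$ is derivable.
In all other facts, the first entry $x$ is a vector that we attempt to certify.
To read the rules, it is helpful to regard the remaining entries as events in a
probability space. The fact $\pN(x,a)$ makes the event $a$ available, and
$\pM(x,a,b,c)$ is meant to say that the probability of $c$ is the mean of those of
$a$ and $b$. For $\varepsilon \in \{0,1\}$, we take the rules
\begin{gather}
  \pC(v),\ \pB(y) \;\Rightarrow\; \pN(v+y,\varepsilon), \tag{N1} \label{r:N1} \\
  \begin{gathered}
  \pN(x,a),\ \pN(x,b),\ \pB(y),\ \pC(x+a+y),\ \pC(x+b+y) \\
  \Rightarrow\; \pM\big(x,a,b,a+y(a+b)\big),
  \end{gathered} \tag{N2} \label{r:N2} \\
  \pM(x,a,b,c) \;\Rightarrow\; \pN(x,c). \tag{N3} \label{r:N3}
\end{gather}
The vector $a+y(a+b)$ agrees with $a$ where $y=0$, and with $b$ where $y=1$.

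We use two conventions in all remaining rules. First, $a \rhd a'$ abbreviates
$\pM(x,0,a,a')$, which is meant to say that $a'$ is half as probable as $a$.
Second, each rule has the unwritten premises $\pN(x,0)$ and $\pN(x,\xi)$ for every
variable $\xi \neq x$ that occurs in it.

An event of probability $2^{-j}$ will stand for the number $j$. Thus the constant
vector $1$ stands for zero, and $\rhd$ is the successor relation. The next rules
count the summands in a sum of blocks:
\begin{gather}
  \Rightarrow\; \pP(x,1,0), \tag{P1} \label{r:P1} \\
  \pP(x,u,w),\ u \rhd u',\ \pB(b) \;\Rightarrow\; \pP(x,u',w+b).
  \tag{P2} \label{r:P2}
\end{gather}

The symbols $\pQ_q$ describe the configurations from which $\mathcal{M}$ halts. Let
$\bar u = (u_1,\ldots,u_l)$, and let $\bar u[j/v]$ be this tuple with $v$ in
place $j$. We take the rule \eqref{r:Q1}, the rule \eqref{r:Q2} for each state $q$
with instruction $\mathrm{inc}(j,q')$, and the rules \eqref{r:Q3} and \eqref{r:Q4}
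for each state $q$ with instruction $\mathrm{dec}(j,q',q'')$:
\begin{gather}
  \Rightarrow\; \pQ_{q_*}(x,\bar u), \tag{Q1} \label{r:Q1} \\
  u_j \rhd v,\ \pQ_{q'}(x,\bar u[j/v]) \;\Rightarrow\; \pQ_q(x,\bar u),
  \tag{Q2} \label{r:Q2} \\
  \pQ_{q'}(x,\bar u[j/1]) \;\Rightarrow\; \pQ_q(x,\bar u[j/1]),
  \tag{Q3} \label{r:Q3} \\
  v \rhd u_j,\ \pQ_{q''}(x,\bar u[j/v]) \;\Rightarrow\; \pQ_q(x,\bar u).
  \tag{Q4} \label{r:Q4}
\end{gather}

The symbol $\pD$ serves to verify that there are many blocks. These will be told
apart by the conditional probabilities that they give to one event $z$. Let $\Phi$
denote the list of the three premises
\[
   \pM(x,gb,b,g'b), \qquad g'b \rhd g''b, \qquad u \rhd u' .
\]
We take the rules
\begin{gather}
  \pB(b) \;\Rightarrow\; \pD(x,z,z,b,1,v), \tag{D1} \label{r:D1} \\
  \Phi,\ \pD(x,z,g'',b,u,1) \;\Rightarrow\; \pD(x,z,g,b,u',1),
  \tag{D2} \label{r:D2} \\
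  \begin{gathered}
  \Phi,\ \pD(x,z,g'',b,u,v'),\ v \rhd v',\ b \rhd b',\ g'b \rhd g''b', \\
  \pD(x,z,g'',b',u,v) \;\Rightarrow\; \pD(x,z,g,b,u',v').
  \end{gathered} \tag{D3} \label{r:D3}
\end{gather}
Finally, there is one rule that certifies new vectors:
\begin{equation} \tag{C} \label{r:C}
  \begin{gathered}
  \pP(x,u_1,x),\ \pP(x,u_2,0),\ \pP(x,u_3,0),\
  \pQ_{q_0}(x,u_1,u_2,u_3,1,\ldots,1), \\
  \pD(x,z,0,1,u_2,u_3),\ \pN(x,a) \;\Rightarrow\; \pC(x+a).
  \end{gathered}
\end{equation}

We first run these rules on the generators for which they are intended.

\begin{lem} \label{lem:lower}
  Let $k,s \in \N$. We assume that for each $m \in \{1,\ldots,k\}$, there is
  $(h,\alpha,\beta) \in E$ with
  \begin{equation} \label{eq:fit}
     \max(h,2\alpha,\beta) \le m \le hs \quad \text{and} \quad \beta \le s .
  \end{equation}
  Then $\rk_{\Pi}\big(3 \binom{L}{\le s}\big) \ge \binom{L}{\le k}$ for all
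  $L \in \N$.
\end{lem}
\emph{Proof:}
Let $S := \F_2^L$, with the coordinate functions $y_1,\ldots,y_L$. Let $\Gamma$
consist of $\pC(0)$, $\pC(1)$, and the facts $\pB(\sum_{j \in J} y_j)$ and
$\pB(\prod_{j \in J} y_j)$ for all $J \subseteq \{1,\ldots,L\}$ with $|J| \le s$.
Then $|\Gamma| \le 3\binom{L}{\le s}$. For $I \subseteq \{1,\ldots,L\}$, let $R_I$ be
the ring of those functions in $\F_2^S$ that depend only on the coordinates in $I$.
We show by induction on $m := |I|$ that all elements of $R_I$ are certified if
$m \le k$. This proves the lemma, since the squarefree monomials in
$\hat y_1, \ldots, \hat y_L$ are linearly independent over $\F_3$.

The case $m=0$ is clear. Let $m \ge 1$. By symmetry, we may assume
$I = \{1,\ldots,m\}$. We set $x := y_1 + \cdots + y_m$. By the induction hypothesis
and \eqref{r:N1}, we obtain $\pN(x,0)$ and $\pN(x,1)$. If $j \in I$ and
$a,b \in R_{I \setminus \{j\}}$, then $x+a+y_j$ and $x+b+y_j$ lie in
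$R_{I \setminus \{j\}}$ and are therefore certified. Every element of
$R_{\{1,\ldots,j\}}$ has the form $a+y_j(a+b)$ with $a,b \in R_{\{1,\ldots,j-1\}}$.
So \eqref{r:N2}, \eqref{r:N3} and induction on $j$ yield $\pN(x,a)$ for all
$a \in R_I$. This provides all unwritten premises below. It also shows that
\begin{equation} \label{eq:avail}
  \pM\big(x,a,b,a+y_j(a+b)\big) \text{ and } a \rhd y_j a \text{ are derivable}
\end{equation}
for all $j \in I$ and $a,b \in R_{I \setminus \{j\}}$. In particular, the vectors
$\num{j} := y_1 \cdots y_j$ satisfy
$1 = \num{0} \rhd \num{1} \rhd \cdots \rhd \num{m}$.

We choose $(h,\alpha,\beta) \in E$ with \eqref{eq:fit}. Since $m \le hs$ and $0$ is a
block, $x$ is a sum of $h$ blocks from $R_I$. Thus \eqref{r:P1} and \eqref{r:P2} give
$\pP(x,\num{h},x)$, $\pP(x,\num{\alpha},0)$ and $\pP(x,\num{\beta},0)$. The machine
halts on $(h,\alpha,\beta,0,\ldots,0)$, and no register exceeds $m$. Following this
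run backwards, we derive
$\pQ_{q_0}(x,\num{h},\num{\alpha},\num{\beta},1,\ldots,1)$.

Next, we define $g_0 := 0$ and, for $0 \le i < \alpha$,
\[
   g_i' := g_i + y_{2i+1}(g_i+1), \qquad g_{i+1} := y_{2i+2}\, g_i' .
\]
Then $g_i$ depends only on the first $2i$ coordinates, and $2\alpha \le m$. Let
$z := g_{\alpha}$. We claim that
\[
   \pD\big(x,z,g_i,b,\num{\alpha-i},\num{\beta-|J|}\big)
\]
is derivable whenever $0 \le i \le \alpha$, $J \subseteq \{2,4,\ldots,2i\}$,
$|J| \le \beta$, and $b = \prod_{j \in J} y_j$. We use downward induction on $i$.
For $i=\alpha$, we apply \eqref{r:D1}; here $b$ is a block because $\beta \le s$. For
$i<\alpha$, we set $g := g_i$, $g' := g_i'$, $g'' := g_{i+1}$ and $b' := y_{2i+2}\,b$.
Then
\[
   g'b = gb + y_{2i+1}(gb+b) \quad \text{and} \quad g''b = g''b' = y_{2i+2}\,g'b .
\]
Hence \eqref{eq:avail} and the induction hypothesis supply the premises of
\eqref{r:D2} if $|J| = \beta$, and those of \eqref{r:D3} if $|J|<\beta$. This proves
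the claim. For $i=0$, it gives $\pD(x,z,0,1,\num{\alpha},\num{\beta})$.

Now \eqref{r:C} certifies $x+a$ for each $a \in R_I$, and thus every element of
$R_I$. \qed

\section{Bounding the derivable facts} \label{sec:upper}

We now let $\Gamma$ be an arbitrary nonempty set of at most $n$ facts over a finite
nonempty set $S$. We view its members as functions on $S$. For $j \in \N$, let $F_j$
be the subspace of $\Q^S$ spanned by all functions
\[
   s \mapsto \varphi(\gamma_1(s),\ldots,\gamma_j(s))
   \quad \text{with } \gamma_1,\ldots,\gamma_j \in \Gamma
   \text{ and } \varphi : A^j \to \Q .
\]
These spaces form an increasing chain and contain the constants. Furthermore,
$F_i F_j \subseteq F_{i+j}$ and $\dim F_j \le (|A|\,n)^j$. For $v \in \F_2^S$, we set
\[
   \chi(v) := 1 - 2\hat v \in \Q^S,
\]
so that $\chi(v+v') = \chi(v)\chi(v')$. If $v$ is a sum of entries of one fact in
$\Gamma$, then $\chi(v) \in F_1$. For $x,a,b,y \in \F_2^S$ and $c := a+y(a+b)$, we have
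\begin{equation} \label{eq:key}
  2\chi(x+c) = \chi(x+a) + \chi(x+b) + \chi(x+a+y) - \chi(x+b+y).
\end{equation}
Indeed, both sides are $2\chi(x+a)$ where $y=0$, and $2\chi(x+b)$ where $y=1$.

In the next two lemmas, we fix a derivation $\Delta$ from $\Gamma$ and a subspace $F$
of $\Q^S$ such that
\begin{equation} \label{eq:F}
  F_1 \subseteq F, \quad \text{and} \quad
  \chi(v) \in F \text{ whenever } \pC(v) \text{ occurs in } \Delta .
\end{equation}

\begin{lem} \label{lem:inside}
  Let $\chi(x) \in F$. If $\pN(x,c)$ or $\pM(x,a,b,c)$ occurs in $\Delta$, then
  $\chi(x+c) \in F$.
\end{lem}
\emph{Proof:}
We use induction along $\Delta$. For a fact in $\Gamma$, we have
$\chi(x+c) \in F_1$. For \eqref{r:N1}, we have $\chi(x+c) = \pm\chi(x)$. For
\eqref{r:N2}, the first two summands on the right hand side of \eqref{eq:key} lie in
$F$ by the induction hypothesis, and the last two by \eqref{eq:F}. The case of
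\eqref{r:N3} is immediate. \qed

\medskip
Now suppose that $\chi(x) \notin F$. We choose a linear map $\nu : \Q^S \to \Q$ that
vanishes on $F$ and satisfies $\nu(\chi(x)) = 1$, and we define
\[
   \mu(a) := \nu(\hat a \, \chi(x)) \quad \text{for } a \in \F_2^S .
\]
Then $\mu(0)=0$, $\mu(1)=1$, and
\begin{equation} \label{eq:numu}
   \nu(\chi(x+a)) = 1 - 2\mu(a).
\end{equation}
We say that $u$ \emph{represents} $j \in \N_0$ if $\mu(u) = 2^{-j}$. For
$\mu(b) \neq 0$, we write $\mu(g \mid b) := \mu(gb)/\mu(b)$. We also need the maps
\[
   \sigma_0(t) := (1+t)/4 \quad \text{and} \quad \sigma_1(t) := (1+t)/2 .
\]

\begin{lem} \label{lem:outside}
  Let $\chi(x) \notin F$, and let $\mu$ be as above. Then we have:
  \begin{enumerate}
  \item \label{it:o1} If $\pN(x,a)$ occurs in $\Delta$, then $0 \le \mu(a) \le 1$.
    If $\pM(x,a,b,c)$ occurs in $\Delta$, then $\mu(a),\mu(b) \in [0,1]$ and
    $\mu(c) = (\mu(a)+\mu(b))/2$.
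  \item \label{it:o2} Let $u \rhd u'$ occur in $\Delta$. If $u$ represents $j$, then
    $u'$ represents $j+1$. If $u'$ represents $j$, then $j \ge 1$ and $u$
    represents $j-1$.
  \item \label{it:o3} If $\pP(x,u,w)$ occurs in $\Delta$, then $u$ represents some
    $h \in \N_0$, and $w$ is a sum of $h$ blocks.
  \item \label{it:o4} If $\pQ_q(x,u_1,\ldots,u_l)$ occurs in $\Delta$ and each $u_j$
    represents a number $n_j$, then $\mathcal{M}$ halts when started in state $q$
    with the registers $(n_1,\ldots,n_l)$.
  \item \label{it:o5} If $\pD(x,z,0,1,u,v)$ occurs in $\Delta$ and $u,v$ represent
    $\alpha,\beta$, then $\binom{\alpha}{\le \beta} \le n$.
  \end{enumerate}
\end{lem}
\emph{Proof:}
Since $\chi(x) \notin F_1$, no fact in $\Gamma$ has $x$ as an entry. Thus all facts
mentioned in the lemma were obtained by rules, and we can use induction along
$\Delta$.

For \eqref{it:o1}, only the rule \eqref{r:N2} needs an argument. We apply $\nu$ to
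\eqref{eq:key}. The last two summands are mapped to $0$ because of \eqref{eq:F}, and
so \eqref{eq:numu} yields $2\mu(c) = \mu(a)+\mu(b)$.

For \eqref{it:o2}, we note that \eqref{it:o1} gives $\mu(u') = \mu(u)/2$ and
$\mu(u) \le 1$. Item \eqref{it:o3} follows from \eqref{it:o2} by induction.

Item \eqref{it:o4} is trivial for \eqref{r:Q1}. For \eqref{r:Q2}, $v$ represents
$n_j+1$. For \eqref{r:Q3}, the entry for register $j$ is $1$, so $n_j=0$. For
\eqref{r:Q4}, item \eqref{it:o2} shows that $n_j \ge 1$ and that $v$ represents
$n_j-1$. In each of these three cases, the premise describes the next configuration
of $\mathcal{M}$, and the induction hypothesis applies to it.

For \eqref{it:o5}, we prove the following statement.
\begin{itemize}
\item[$(**)$] Let $\pD(x,z,g,b,u,v)$ occur in $\Delta$, let $u,v$ represent
  $\alpha,\beta$, and let $\mu(b) \neq 0$. Then for each
  $(\varepsilon_1,\ldots,\varepsilon_\alpha) \in \{0,1\}^{\alpha}$ with at most
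  $\beta$ ones, there is a block $b^*$ with $\mu(b^*) \neq 0$ and
  \[
     \mu(z \mid b^*) =
     (\sigma_{\varepsilon_\alpha} \circ \cdots \circ \sigma_{\varepsilon_1})
     (\mu(g \mid b)).
  \]
\end{itemize}
For \eqref{r:D1}, we have $\alpha=0$ and $g=z$, and we take $b^* := b$. For
\eqref{r:D2} and \eqref{r:D3}, we use the names of the variables in these rules. The
premises $\Phi$ show that $\alpha \ge 1$, that $u$ represents $\alpha-1$, and that
\[
   \mu(g'b) = \frac{\mu(gb)+\mu(b)}{2}, \qquad \mu(g''b) = \frac{\mu(g'b)}{2}.
\]
Hence $\mu(g'' \mid b) = \sigma_0(\mu(g \mid b))$. If $\varepsilon_1=0$, we apply the
induction hypothesis to the first $\pD$-premise and
$(\varepsilon_2,\ldots,\varepsilon_\alpha)$. If $\varepsilon_1=1$, then
$\beta \ge 1$, and so the rule is \eqref{r:D3}. Its other premises show that $v$
represents $\beta-1$, that $\mu(b') = \mu(b)/2 \neq 0$, and that
$\mu(g''b') = \mu(g'b)/2$. Hence $\mu(g'' \mid b') = \sigma_1(\mu(g \mid b))$, and we
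apply the induction hypothesis to the second $\pD$-premise. This proves $(**)$.

The maps $\sigma_0$ and $\sigma_1$ are injective, and they send $[0,1)$ to its
disjoint subintervals $[\frac14,\frac12)$ and $[\frac12,1)$. Therefore distinct words
of length $\alpha$ give distinct numbers
$(\sigma_{\varepsilon_\alpha} \circ \cdots \circ \sigma_{\varepsilon_1})(0)$. Since
$\mu(0 \mid 1) = 0$, the statement $(**)$ provides $\binom{\alpha}{\le\beta}$
distinct blocks. There are at most $n$ blocks, and \eqref{it:o5} follows. \qed

\begin{lem} \label{lem:upper}
  Let $n,d \in \N$. We assume that
  \begin{equation} \label{eq:d}
     h \le d \quad \text{for all } (h,\alpha,\beta) \in E
     \text{ with } \tbinom{\alpha}{\le\beta} \le n .
  \end{equation}
  Then $\rk_{\Pi}(n) \le (|A|\,n)^{8d}$.
\end{lem}
\emph{Proof:}
Let $\Gamma$ be as above. We first show that $\chi(v) \in F_d$ for every certified
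$v$. If not, we take a shortest derivation ending in a fact $\pC(v)$ with
$\chi(v) \notin F_d$, and we let $\Delta$ be this derivation without its last member.
Then $\Delta$ and $F := F_d$ satisfy \eqref{eq:F}. The fact $\pC(v)$ is not in
$\Gamma$, so it was obtained by \eqref{r:C}, and $v = x+a$ with $\pN(x,a)$ in
$\Delta$. By Lemma~\ref{lem:inside}, $\chi(x) \notin F_d$.

We may therefore apply Lemma~\ref{lem:outside} to the premises of \eqref{r:C}. By
item \eqref{it:o3}, the vectors $u_1,u_2,u_3$ represent numbers $h,\alpha,\beta$, and
$x$ is a sum of $h$ blocks. Since $\chi(x) \notin F_d$, this forces $h>d$. On the
other hand, $(h,\alpha,\beta) \in E$ by item \eqref{it:o4}, and
$\binom{\alpha}{\le\beta} \le n$ by item \eqref{it:o5}. This contradicts
\eqref{eq:d}.

Now let $\pN(x,a)$ be any derivable fact. Tracing its derivation back through
\eqref{r:N2} and \eqref{r:N3}, we see that $x$ is an entry of a fact in $\Gamma$ or
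the sum of a certified vector and a block. Thus $\chi(x) \in F_{d+1}$. By the first
part of the proof, $F := F_{d+1}$ satisfies \eqref{eq:F} for every derivation. So
Lemma~\ref{lem:inside} gives $\chi(x+a) \in F_{d+1}$, and hence
$\chi(a) \in F_{2d+2}$.

By inspection of the rules, including the unwritten premises, each entry of a
derivable fact outside $\Gamma$ is a constant or a sum of at most two entries of
derivable $\pN$-facts. Thus every entry $v$ of a derivable fact satisfies
\[
   \hat v = \tfrac12 (1-\chi(v)) \in F_{4d+4} \subseteq F_{8d}.
\]
The rank of an integer matrix modulo $3$ is at most its rank over $\Q$. Therefore
$\dim U(\Gamma) \le \dim F_{8d} \le (|A|\,n)^{8d}$. \qed

\medskip
Combining Lemmas~\ref{lem:inplace}, \ref{lem:lower} and~\ref{lem:upper} with
Theorem~\ref{thm:transfer}, we obtain:

\begin{thm} \label{thm:E}
  Let $E \subseteq \N \times \N_0 \times \N_0$ be decidable in linear space. Then
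  there are a finite algebra $\ab{A}$ with a semilattice operation and $c \in \N$
  with the following properties.
  \begin{enumerate}
  \item \label{it:E1} If $n \ge 2$ and $d \in \N$ satisfy \eqref{eq:d}, then
    $\log_2 f_{\ab{A}}(n) \le n^{cd}$.
  \item \label{it:E2} Let $k,s \in \N$. If for each $m \in \{1,\ldots,k\}$ some
    triple in $E$ satisfies \eqref{eq:fit}, then
    $\log_2 f_{\ab{A}}\big(3\binom{L}{\le s}\big) \ge \binom{L}{\le k}$ for all
    $L \in \N$.
  \end{enumerate}
  The algebra $\ab{A}$ can be computed from a Turing machine for $E$ and its space
  bound.
\end{thm}

\section{Proofs of the main results} \label{sec:proofs}

Whenever a set $E$ has been specified, $\ab{A}$ denotes the algebra given by
Theorem~\ref{thm:E}. We use without mention that $f_{\ab{A}}$ is nondecreasing.

\medskip
\emph{Proof of Theorem~\ref{thm:undec}:}
Let $T \in \N \cup \{\infty\}$ be the running time of $\mathcal{T}$, and let
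\[
   E := \{ (h,0,0) \mid h \in \N,\ h \le T \}.
\]
Simulating at most $h$ steps of $\mathcal{T}$ decides $E$ in linear space, uniformly
in $\mathcal{T}$. Hence $\ab{A}$ can be computed from $\mathcal{T}$. For $m \le T$,
the triple $(m,0,0)$ satisfies \eqref{eq:fit} with $s=1$. Thus
\[
   \log_2 f_{\ab{A}}(3L+3) \ge \binom{L}{\le k}
   \quad \text{for all } L,k \in \N \text{ with } k \le T .
\]
If $T=\infty$, we take $k := L$ and obtain the bound $2^L$. If $T$ is finite, we take
$k := T$ and obtain $\log_2 f_{\ab{A}}(n) = \Omega(n^T)$. In this case \eqref{eq:d}
holds with $d := T$ for all $n$, and so $\log_2 f_{\ab{A}}(n) \le n^{cT}$ for
$n \ge 2$.

We turn to the last assertion. The number $f_{\ab{A}}(n)$ is computable from
$\ab{A}$ and $n$, and smallness says that there is $c$ with
$f_{\ab{A}}(n) \le 2^{cn^c}$ for all $n$. This is a $\Sigma^0_2$ condition. For
hardness, we use that the finiteness of a recursively enumerable set is a
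$\Sigma^0_2$-complete problem \cite{So}. Given an index of such a set $X$, we
construct a register machine that, started with empty registers, runs forever and
enters a distinguished state exactly once for each element of $X$. Let
$H \subseteq \N$ consist of $1$ and the times at which this happens, and let
$E := \{(h,0,0) \mid h \in H\}$. Again, $E$ is uniformly decidable in linear space.

If $X$ is finite, then \eqref{eq:d} holds with $d := \max H$ for all $n$, and
$f_{\ab{A}}$ is small. If $X$ is infinite, let $h \in H$, $s := h$ and $k := h^2$.
Then \eqref{eq:fit} is satisfied by $(1,0,0)$ for $m \le h$, and by $(h,0,0)$ for
$h \le m \le h^2$. As $L \to \infty$, we have $\binom{L}{\le s} = \Theta(L^h)$ and
$\binom{L}{\le k} = \Theta(L^{h^2})$. So by Theorem~\ref{thm:E}\eqref{it:E2}, no
polynomial of degree less than $h$ bounds $\log_2 f_{\ab{A}}$. Since $H$ is infinite,
$f_{\ab{A}}$ is not small. \qed

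\medskip
\emph{Proof of Theorem~\ref{thm:growth}:}
The set
\[
   E := \{(1,0,0)\} \cup \{ (h, h\rho(h), \rho(h)) \mid h \ge 2 \}
\]
is decidable in linear space. By \eqref{eq:binom}, we have
$\binom{h\rho(h)}{\le \rho(h)} \ge h^{\rho(h)}$. Hence \eqref{eq:d} holds with
$d := d(n)$, and the upper bound follows.

For the lower bound, let $n$ be so large that $d := d(n) \ge 2$. We set
\[
   R := \rho(d), \quad s := 4R, \quad k := ds, \quad
   t := \lceil n^{1/R} \rceil, \quad L := kt .
\]
Let $1 \le m \le k$, and let $h \in \{1,\ldots,d\}$ be maximal such that $h=1$ or
$2h\rho(h) \le m$. The triple $(h,\alpha,\beta) \in E$ satisfies
$\max(h,2\alpha,\beta) \le m$ and $\beta \le R \le s$. If $h=d$, then
$m \le k = hs$. If $h<d$, then
\[
   m < 2(h+1)\rho(h+1) \le 4hR = hs .
\]
Thus \eqref{eq:fit} holds, and Theorem~\ref{thm:E}\eqref{it:E2} applies.

We have $2^R \le d^R \le n$ and $t \le 2n^{1/R}$. Therefore
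$(edt)^R \le 8^R n^2 \le n^5$, and \eqref{eq:binom} gives
\[
   3\binom{L}{\le s} \le 3(edt)^{4R} \le n^{22}
   \quad \text{and} \quad
   \binom{L}{\le k} \ge t^{k} \ge n^{d}.
\]
Hence $\log_2 f_{\ab{A}}(n^{22}) \ge n^{d(n)}$. Both claimed inequalities now hold
for every sufficiently large constant $c$. \qed

\medskip
\emph{Proof of Theorem~\ref{thm:rates}:}
For \eqref{it:r1}, let
\[
   E := \{ (h, \lfloor h/2 \rfloor, \min(r,h)) \mid h \in \N \}.
\]
Then \eqref{eq:d} holds with some $d = O(n^{1/r})$, and so
$\log_2 \log_2 f_{\ab{A}}(n) = O(n^{1/r} \log n)$. For each $m$, the triple with
$h=m$ satisfies \eqref{eq:fit} with $s := r$. Taking $k := L$, we obtain
$\log_2 f_{\ab{A}}\big(3\binom{L}{\le r}\big) \ge 2^L$ for all $L$, and so
$\log_2 \log_2 f_{\ab{A}}(n) = \Omega(n^{1/r})$.

For \eqref{it:r2}, we apply Theorem~\ref{thm:growth} to
\[
   \rho(h) := \max_{1 \le j \le h}
   \left\lceil \frac{\lfloor j^{1/\gamma} \rfloor}{\lceil \log_2 (j+1) \rceil}
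   \right\rceil .
\]
This function is nondecreasing and computable in linear space, and
$\rho(h) \log h = \Theta(h^{1/\gamma})$. Hence $d(n) = \Theta((\log n)^{\gamma})$.
The upper bound is immediate, and the lower bound follows by applying the second
inequality of Theorem~\ref{thm:growth} to $\lfloor n^{1/c} \rfloor$.

For \eqref{it:r3}, let $n_h$ be the least $n \in \N$ with $g(n) \ge h^2$. We choose a
register machine that starts with empty registers, produces $n_1, n_2, \ldots$ in
turn in its first register, and signals each result by entering a distinguished
state. Let $\rho(h)$ be the time of the $h$-th signal. Then $\rho$ is increasing, its
graph is decidable in linear space by simulation, and $\rho(h) \ge n_h$. We apply
Theorem~\ref{thm:growth}. If $h := d(n) \ge 2$, then $n \ge 2^{\rho(h)} \ge n_h$, and
so $d(n) \le \sqrt{g(n)}$. Therefore
$\log_2 f_{\ab{A}}(n) \le n^{c\sqrt{g(n)}} \le n^{g(n)}$ for all large $n$. Since
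$d(n) \to \infty$, the inequality $\log_2 f_{\ab{A}}(n^c) \ge n^{d(n)}$ shows that
$f_{\ab{A}}$ is not small. \qed

\medskip
\emph{Proof of Corollary~\ref{cor:malcev}:}
We first assume \eqref{it:m1}, and we let $\ab{A} \in \mathcal{K}$ with $|A|>1$. We
use two results of Hobby and McKenzie. A locally finite variety that satisfies an
idempotent Mal'cev condition failing in semilattices omits the types $\mathbf{1}$ and
$\mathbf{5}$ \cite[Theorem~9.8]{HM}. A locally finite variety that omits these types
is congruence permutable or has doubly exponential free spectrum
\cite[Theorem~12.5]{HM}. Together with Theorem~\ref{thm:known}, this leaves two
cases. If $\ab{A}$ has a Mal'cev term and is a direct product of nilpotent algebras
of prime power order, then $f_{\ab{A}}$ is small, with the degree bound of
Theorem~\ref{thm:known}. Otherwise $f_{\ab{A}}$ is doubly exponential. We can decide
which case occurs by computing the ternary term functions, the congruences and the
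commutators of $\ab{A}$. This proves \eqref{it:m2}, \eqref{it:m3} and \eqref{it:m4}.

Now assume that \eqref{it:m1} fails. The two element semilattice generates the variety
of all semilattices, and so $\mathcal{K}$ contains every finite algebra with a
semilattice operation. Then \eqref{it:m2} fails by Theorem~\ref{thm:undec}, and
\eqref{it:m4} fails by Theorem~\ref{thm:rates}. Suppose that $b$ is as in
\eqref{it:m3}. Given a machine $\mathcal{T}$, we compute the algebra $\ab{A}$ of
Theorem~\ref{thm:undec} and the largest arity $m$ of its operations. If $\mathcal{T}$
halts after $T$ steps, then $T \le b(|A|,m)$. Running $\mathcal{T}$ for $b(|A|,m)$
steps would therefore decide whether it halts. Hence \eqref{it:m3} fails as well.
\qed

\end{document}
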